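# Near-Optimal Sketches for Clustering in $\ell_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the space needed to estimate, within a factor $1\pm\epsilon$, the optimal $(k,z)$-clustering cost of $n$ points of $[\Delta]^d$ under the $\ell_p$ norm. Charikar and Waingarten gave an insertion-only streaming algorithm for $z=p\in[1,2]$ with space polynomial in $k$, $1/\epsilon$ and $\log(nd\Delta)$. They asked about other exponents $z$ and about deletions. We answer both questions and make the dependence on $k$ linear: for $p\in[1,2]$ and every $z\ge1$, a dynamic stream can be processed with $k\cdot\mathrm{poly}(\log(nd\Delta),1/\epsilon)$ bits. For $p>2$, we give insertion-only and distributed algorithms using $kd^{1-2/p}\cdot\mathrm{poly}(\log(nd\Delta),1/\epsilon)$ bits. For constant $\epsilon$, both streaming bounds are optimal up to polylogarithmic factors. The main tool is a linear sketch of individual points which approximately determines, for every choice of radii, whether the balls around the points intersect.

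## 1 Introduction

How many bits must one keep about a high-dimensional dataset in order to know what it costs to cluster it? We determine the answer in the streaming model, up to polylogarithmic factors, for every $\ell_p$ norm with $1\le p<\infty$.

A dataset is a multiset of at most $n$ points of $[\Delta]^d$, with support $X$ and multiplicities $f=(f_x)_{x\in X}$. Fix constants $p,z\ge1$ and write $\|\cdot\|$ for the $\ell_p$ norm. For nonnegative weights $w$ on $X$ and $k\le n$, let
$$\mathrm{cost}(w,C)=\sum_x w_x\,\mathrm{dist}(x,C)^z,\qquad \mathrm{OPT}(w)=\min_{C\subset\mathbb R^d,\ |C|\le k}\mathrm{cost}(w,C).$$
Our task is to estimate $\mathrm{OPT}=\mathrm{OPT}(f)$. The cases $z=1$ and $z=2$ are $k$-median and $k$-means. Since the answer is a single number, a sketch need not remember the centers or the partition.

The closest earlier work is that of Charikar and Waingarten [CW22a]. For $z=p\in[1,2]$, they estimate $\mathrm{OPT}$ with $\mathrm{poly}(k,\log(nd\Delta),1/\epsilon)$ bits, on insertion-only streams and in a distributed model. To our knowledge, theirs remain the only such algorithms with space sublinear in $d$ when $p\neq2$. Two other lines of work are relevant.

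**Coresets.** A coreset replaces the dataset by a small weighted one [FL11, HV20]. Euclidean coresets can be maintained under deletions [FS05], in space nearly linear in $k$ and polynomial in $d$ [BFLSY17, HSYZ18]. Recent algorithms use $\tilde O_\epsilon(kd)$ space for dynamic Euclidean $k$-median and $k$-means [GJKWXZ26], and $\tilde O_\epsilon(kd+k^2)$ space for streaming $k$-median in Hamming space [EEHS26]. All of these can report centers, so their space is at least linear in $d$.

**Dimension Reduction and Sketching.** In $\ell_2$, a random projection preserves the cost of every clustering [MMR19]. Composing it with a Euclidean streaming algorithm removes the polynomial dependence on $d$ from cost estimation; see, for example, [CWZ23]. No comparable dimension reduction exists in $\ell_1$ [BC05]. Distances in $\ell_p$ can still be sketched [I06, IW05], but a distance sketch does not directly say where an unrestricted center can be placed.

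### 1.1 Our results

Throughout, $\epsilon\in(0,1/2)$, and
$$L=\log(2nd\Delta/\epsilon),\qquad \kappa=d^{\max\{0,\,1-2/p\}}.$$
Implicit constants and degrees of polynomials depend only on $p$ and $z$. Space means the number of bits kept between updates, including random seeds.

**Theorem 1 (Dynamic Streaming $(k,z)$-Clustering in $\ell_p$).** *Let $p\in[1,2]$ and $z\ge1$. There is a one-pass algorithm for streams of point insertions and deletions which uses $k\cdot\mathrm{poly}(L,1/\epsilon)$ bits and, with probability at least $0.9$, returns a number in $(1\pm\epsilon)\mathrm{OPT}$. The algorithm is a linear sketch of $f$.*

**Theorem 2 (Insertion-Only and Distributed Clustering in $\ell_p$).** *Let $p,z\ge1$. The same guarantee can be achieved on insertion-only streams with $k\kappa\cdot\mathrm{poly}(L,1/\epsilon)$ bits. It can also be achieved when the points are split arbitrarily among machines with public coins, each sending one message of that length to a coordinator.*

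**Theorem 3 (Lower Bound).** *Let $p,z\ge1$. Any one-pass insertion-only algorithm with this guarantee for $\epsilon=1/4$ needs $\Omega(k\kappa)$ bits, even when $n=k+1$ and $\Delta=O(kd^{1/p})$.*

The algorithms keep a sample of the points, each compressed by the following map. Write $B(x,r)$ for the closed $\ell_p$ ball.

**Theorem 4 (Ball-Intersection Sketch).** *Let $p\ge1$ and $\delta\in(0,1/2)$. There are a decoder and a random integer matrix $\Pi\in\mathbb Z^{s\times d}$, with*
$$s=O\big(\kappa\,\epsilon^{-(p+4)}\log^2(d/\epsilon)\log(n/\delta)\big),$$
*such that for any set $X\subset\mathbb R^d$ of at most $n$ points, the following holds with probability $1-\delta$. Simultaneously for all nonempty $S\subseteq X$ and all $r\in\mathbb R_{>0}^S$, the decoder, given $(\Pi x,r_x)_{x\in S}$,*

- *accepts if $\bigcap_{x\in S}B(x,r_x)\ne\emptyset$;*
- *rejects if $\bigcap_{x\in S}B(x,(1+\epsilon)r_x)=\emptyset$.*

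Some comments on these statements follow.

- Theorem 1 settles the two open questions in Section 1.1 of [CW22a]. It improves their bound even for $z=p$ without deletions, since their algorithm stores a number of vectors cubic in the coreset size.
- The map $\Pi$ does not depend on $k$ or $z$. The sketches of all the points determine, up to $1+O(\epsilon)$, the cost of every partition under any monotone, homogeneous function of the point-to-center distances. Examples include $k$-center and sum of radii.
- We do not optimize the powers of $L$ and $1/\epsilon$. As in [CW22a], the final estimate is computed by an exponential-time search.
- We do not know whether the bound of Theorem 2 can be achieved with deletions when $p>2$.

### 1.2 Technical Overview

We begin with Theorem 4. For $\lambda\in\mathbb R^X_{\ge0}$, the weighted $\ell_p^p$-median cost is
$$h(\lambda)=\min_{c\in\mathbb R^d}\sum_x\lambda_x\|x-c\|^p .$$
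By the minimax theorem, the balls $B(x,r_x)$ intersect exactly when $h(\lambda)\le\sum_x\lambda_xr_x^p$ for all $\lambda$. So a sketch that handles the exponent $p$ for all weights at once handles every exponent.

There are too many weight vectors for a direct union bound. We show instead that $h(\lambda)$ is close to the expected cost of $m=\mathrm{poly}(1/\epsilon)$ points drawn from $\lambda$. It therefore suffices to succeed on $n^m$ unweighted tuples, which costs only a factor $m\log n$ in space.

To get space linear in $k$, we show that $\exp(\mathrm{poly}(L,1/\epsilon))$ candidate centers suffice in every $\ell_p$. A sample of $k\cdot\mathrm{poly}(L,1/\epsilon)$ points then preserves the cost of every choice of $k$ candidates.

With deletions, the sampling probabilities are unknown until the stream ends. However, they are needed only up to polylogarithmic factors. For $p\le2$, the metric $\|x-y\|^{p/2}$ embeds obliviously into $O(L)$ dimensions with polylogarithmic distortion. We choose the sample using grids in this crude embedding, and compute its cost using the accurate sketches $\Pi x$.

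**Remark (Comparison to earlier techniques).** Sketching $h(\lambda)$ for one fixed $\lambda$ by sampling coordinates is the idea of [CW22a]. Lemma 2.5 is a variant based on precision sampling [AKO11], which uses one matrix for all points and covers $p>2$. In Euclidean space, ball intersections underlie Kirszbraun's theorem, which is used in [MMR19], and small coresets are used to analyze random projections in [CW22b]. Lemma 3.1 uses Maurey's empirical method and is an $\ell_p$ analogue of [S19]. Sampling differences from an approximate solution follows [FL11]. Passing from $\ell_p$ to a power of the Euclidean metric appears in [HV20], and our embedding is of Assouad's type [A83]. Reading sampling probabilities from heavy grid cells follows [FS05, HSYZ18]. The lower bound adapts the Gap-$\ell_\infty$ argument of [BJKS04].

## 2 Sketching Ball Intersections

### 2.1 Statement of Main Lemma

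**Lemma 2.1 (Main Lemma).** *There is a random matrix $\Pi$, of the size given in Theorem 4, such that for any set $X$ of at most $n$ points the following holds with probability $1-\delta$. The map $\Pi$ is injective on $X$, and for every $\lambda\in\mathbb R_{\ge0}^X$, a decoder given $(\Pi x,\lambda_x)_{x\in\operatorname{supp}\lambda}$ returns $\hat h(\lambda)\in(1\pm\epsilon)h(\lambda)$.*

**Proof of Theorem 4 assuming Lemma 2.1.** Use the lemma with accuracy $\epsilon/3$. Given $S$ and $r$, let
$$V=\min_c\max_{x\in S}\frac{\|x-c\|^p}{r_x^p}=\min_c\max_\mu\sum_{x\in S}\frac{\mu_x}{r_x^p}\|x-c\|^p,$$
where $\mu$ ranges over probability vectors on $S$. We may restrict $c$ to the bounding box of $S$. The sum is convex in $c$ and linear in $\mu$, so the minimax theorem gives
$$V=\max_\mu h\big((\mu_x/r_x^p)_{x\in S}\big).$$
Replacing $h$ by $\hat h$ gives $\hat V\in(1\pm\epsilon/3)V$. The decoder accepts if $\hat V\le1+\epsilon/3$.

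If the balls intersect, then $V\le1$ and the decoder accepts. If it accepts, then $V\le(1+\epsilon/3)/(1-\epsilon/3)\le(1+\epsilon)^p$, so the enlarged balls intersect. ∎

**Corollary 2.2.** *On the same event, for every $w\ge0$ supported in $X$, the pairs $(\Pi x,w_x)_{x\in\operatorname{supp}w}$ determine a number between $(1+\epsilon)^{-z}\mathrm{OPT}(w)$ and $\mathrm{OPT}(w)$. For all $x,y\in X$, the sketches $\Pi x,\Pi y$ determine a number $\hat d(x,y)$ between $\|x-y\|$ and $2\|x-y\|$.*

**Proof.** For a cluster $S$, take the infimum of $\sum_{x\in S}w_xr_x^z$ over accepted $r$. Radii exceeding the distances to an optimal center are accepted, so the infimum is at most the cost of $S$. Every accepted $r$ has a center within $(1+\epsilon)r_x$ of each $x$, so the infimum is at least $(1+\epsilon)^{-z}$ times that cost. Now sum over clusters and minimize over partitions of $\operatorname{supp}w$ into at most $k$ parts. The second claim is the case $k=z=1$ with two unit weights, rescaled by $1+\epsilon$. ∎

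It remains to prove Lemma 2.1. For a tuple $Y=(y_1,\dots,y_m)$, write $h(Y)=\min_c\frac1m\sum_i\|y_i-c\|^p$. Subsection 2.2 reduces weights to tuples, and Subsection 2.3 sketches one tuple.

### 2.2 From Weights to Short Tuples

**Lemma 2.3.** *Let $\lambda$ be a probability vector on $X$, and let $Y$ consist of $m$ independent draws from $\lambda$. Then*
$$\big(1-8p\,m^{-1/\max\{p,2\}}\big)\,h(\lambda)\le\mathbb E\,h(Y)\le h(\lambda).$$

**Proof.** The upper bound follows by using the optimal center of $\lambda$ for $Y$. Both $h(\lambda)$ and $h(Y)$ are sums over coordinates, so for the lower bound we may assume $d=1$. Translate so that $0$ is an optimal center for $\lambda$.

There is a choice of subgradients $g(y)$ of $|\cdot|^p$ with $\mathbb E_{y\sim\lambda}g(y)=0$. For $p>1$, this is the first-order condition for $g(y)=p|y|^{p-1}\operatorname{sgn}y$. For $p=1$, the point $0$ is a median, so a suitable $g(0)\in[-1,1]$ exists. In both cases $|g(y)|\le p|y|^{p-1}$, with the convention $0^0=1$.

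Let $a=(\frac1m\sum_i|y_i|^p)^{1/p}$ and $\bar g=\frac1m\sum_ig(y_i)$. By the triangle inequality, an optimal center $t$ of $Y$ satisfies $|t|\le a+h(Y)^{1/p}\le2a$. Since $|y-t|^p\ge|y|^p-tg(y)$,
$$h(Y)\ge a^p-2a|\bar g|.\tag{1}$$

We bound the last term by symmetrization. Let $Y'$ be an independent copy of $Y$, let $\sigma_i$ be independent random signs, and put $b=(\frac1m\sum_i(|y_i|^p+|y_i'|^p))^{1/p}$. Then $b\ge a$, and $b$ is unchanged by swapping any $y_i$ with $y_i'$. By Jensen's inequality and this symmetry,
$$\mathbb E\big[a|\bar g|\big]\le\mathbb E\Big[b\,\Big|\frac1m\sum_i\sigma_i\big(g(y_i)-g(y_i')\big)\Big|\Big]\le\frac2m\,\mathbb E\Big[b\Big(\sum_ig(y_i)^2\Big)^{1/2}\Big].$$
If $p\le2$, then $2(p-1)\le p$, and the power mean inequality gives $(\sum_ig(y_i)^2)^{1/2}\le p\,m^{1/2}b^{p-1}$. If $p>2$, then $2(p-1)>p$, and monotonicity of norms gives the bound $p\,m^{1-1/p}b^{p-1}$.

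As $\mathbb E\,b^p=2h(\lambda)$, we get $\mathbb E[a|\bar g|]\le4p\,m^{-1/\max\{p,2\}}h(\lambda)$. Take expectations in (1), using $\mathbb E\,a^p=h(\lambda)$. ∎

### 2.3 Sketch for a Single Tuple

**Fact 2.4 (Count-Sketch [CCF04, JST11]).** *For $\theta,\delta\in(0,1/2)$, there is a random $\{0,\pm1\}$-matrix $W$ with $M$ columns and $O(\theta^{-\min\{p,2\}}M^{\max\{0,1-2/p\}}\log(M/\delta))$ rows, defined by $O(\log(M/\delta))$ pairwise independent hash functions, with the following property. For any fixed $y\in\mathbb R^M$, with probability $1-\delta$, one recovers from $Wy$ a vector $\hat y$ with $\|\hat y-y\|_\infty\le\theta\|y\|$.*

For $p\le2$ and $\|y\|=1$, this is the usual analysis: at most $\theta^{-p}$ entries exceed $\theta$ in magnitude, and the squares of the others sum to at most $\theta^{2-p}$. For $p>2$, it follows from the case $p=2$ and $\|y\|_2\le M^{1/2-1/p}\|y\|$.

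**Lemma 2.5.** *There is a random integer matrix $\Pi$ with $O(\kappa\,\epsilon^{-2-\min\{p,2\}}\log^2(md/\epsilon)\log(1/\delta))$ rows such that, for any fixed $m$-tuple $Y$, with probability $1-\delta$, a decoder given $\Pi y_1,\dots,\Pi y_m$ returns $\hat h(Y)\in(1\pm\epsilon)h(Y)$.*

**Proof.** It suffices to obtain error $O(\epsilon)$ with probability $0.85$, since we can rescale $\epsilon$ and take the median of independent copies.

Let $R=2\lceil200/\epsilon^2\rceil$, and let $N$ be the least power of two with $N\ge4d/\epsilon$. For $(j,r)\in[d]\times[R]$, let $u_{jr}$ be pairwise independent and uniform on $\{1/N,2/N,\dots,1\}$. Put $a_{jr}=\lceil u_{jr}^{-1/p}\rceil$, and define $A:\mathbb R^d\to\mathbb R^{dR}$ by $(Av)_{jr}=a_{jr}v_j$. The sketch is $\Pi=WA$, where $W$ is an independent Count-Sketch with $\theta=\epsilon/(R\log N)^{1/p}$ and failure probability $1/(20m)$. It has $O(\kappa\epsilon^{-2-\min\{p,2\}}\log^2(md/\epsilon))$ rows.

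*An ideal estimator.* Define a seminorm on $\mathbb R^m$ by $\phi(b)=\min_t(\frac1m\sum_i|b_i-t|^p)^{1/p}$. Let $h_j=\phi(y_{1j},\dots,y_{mj})^p$ and $H=\sum_jh_j=h(Y)$. Let $Z$ be the $(R/2)$-th largest of the $dR$ numbers $h_j/u_{jr}$.

Suppose $H>0$. For $T\ge H$, the number of pairs with $h_j/u_{jr}\ge T$ has variance at most $R$, and its mean lies between $RH/T-\epsilon R/4$ and $RH/T$. Apply Chebyshev's inequality at $T=2H/(1+\epsilon)$ and at $T=2H/(1-\epsilon)$. Except with probability $20/(\epsilon^2R)\le1/20$,
$$\frac{2H}{1+\epsilon}\le Z\le\frac{2H}{1-\epsilon}.\tag{2}$$
If $H=0$, then (2) is trivial.

*Recovering it.* Let $\bar y$ be the mean of $Y$, and let $v_i=y_i-\bar y$. By convexity, $\bar y$ is within $H^{1/p}$ of an optimal center, so $\frac1m\sum_i\|v_i\|^p\le2^pH$. Also $\mathbb E\,a_{jr}^p\le2^p\,\mathbb E[1/u_{jr}]=O(\log N)$. By Markov's inequality, with probability $19/20$,
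$$\frac1m\sum_i\|Av_i\|^p=O(R\log N)\cdot H.$$

The decoder computes each $WAv_i$ by linearity. With probability $19/20$, it recovers every $Av_i$ with entrywise error at most $\theta\|Av_i\|$. Let $\hat b_{jr}\in\mathbb R^m$ collect the $m$ estimates of entry $(j,r)$. The true vector $(a_{jr}v_{ij})_i$ has seminorm $a_{jr}h_j^{1/p}$, so
$$\big|\phi(\hat b_{jr})-a_{jr}h_j^{1/p}\big|\le\theta\Big(\frac1m\sum_i\|Av_i\|^p\Big)^{1/p}=O(\epsilon)H^{1/p}.$$
Dividing by the known number $a_{jr}u_{jr}^{1/p}\ge1$ gives every $(h_j/u_{jr})^{1/p}$ with additive error $O(\epsilon)H^{1/p}$. An order statistic moves by at most the largest entrywise error, so we obtain $Z^{1/p}$ with the same error. By (2), the resulting estimate of $Z/2$ lies in $(1\pm O(\epsilon))H$. ∎

### 2.4 Proof of Lemma 2.1

Let $m=\lceil(16p/\epsilon)^{\max\{p,2\}}\rceil$. Apply Lemma 2.5 with accuracy $\epsilon/2$ and failure probability $\delta/n^m$. The number of rows is as claimed, because $\min\{p,2\}+\max\{p,2\}=p+2$.

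With probability $1-\delta$, all tuples in $X^m$ are estimated correctly. For $\lambda\neq0$, set
$$\hat h(\lambda)=\|\lambda\|_1\cdot\mathbb E_{Y\sim(\lambda/\|\lambda\|_1)^m}\,\hat h(Y).$$
This is a finite sum which the decoder can evaluate. By Lemma 2.3, it lies between $(1-\epsilon/2)^2h(\lambda)$ and $(1+\epsilon/2)h(\lambda)$.

Finally, for distinct $x,y\in X$ we have $\hat h(x,y,\dots,y)>0=\hat h(y,\dots,y)$, so $\Pi x\ne\Pi y$. ∎

### 2.5 Storing the randomness

All hash functions above are pairwise independent. For constant $\delta$, the matrix $\Pi$ therefore has a seed of $\mathrm{poly}(L,1/\epsilon)$ bits. Its entries have magnitude at most $RN$, so for $x\in[\Delta]^d$ the sketch $\Pi x$ takes $\kappa\cdot\mathrm{poly}(L,1/\epsilon)$ bits.

The decoder's searches can be made finite at the cost of a factor $1+O(\epsilon)$. Since $h$ is monotone and homogeneous, the entries of $\mu$ may be rounded up to multiples of $\epsilon/|S|$. For $X\subseteq[\Delta]^d$, the radii in Corollary 2.2 may be rounded up to powers of $1+\epsilon$ in a bounded range. Indeed, a singleton costs zero, any other cluster costs at least $2^{1-z}$ times its least weight, and all relevant distances are at most $d\Delta$.

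## 3 Streaming $(k,z)$-Clustering Costs in $\ell_p$

From now on we assume that $\epsilon$ is below a small constant, and we prove error bounds of $O(\epsilon)$. Rescaling $\epsilon$ gives the theorems. For a set $P$, write $f(P)=\sum_{x\in P}f_x$.

### 3.1 Preliminaries: Candidate Centers and Sampling

**Lemma 3.1 (Candidate Centers).** *For every $X\subseteq[\Delta]^d$ with $|X|\le n$, there is a set $\mathcal N\subset[1,\Delta]^d$ with $\log|\mathcal N|=O(\epsilon^{-2p}L^2)$ and the following property. For every $c\in\mathbb R^d$, some $c'\in\mathcal N$ satisfies $\|x-c'\|\le(1+O(\epsilon))\|x-c\|$ for all $x\in X$.*

**Proof.** Let $Q=\lceil1/\epsilon\rceil$. Clamp each coordinate of $c$ to $[1,\Delta]$, and then move it toward its nearest integer until it is a multiple of $1/Q$. Its distance to any element of $[\Delta]$ grows by a factor of at most $1+2\epsilon$. So it suffices to treat such grid points $c$. We include $X$ in $\mathcal N$ and assume $c\notin X$.

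Let $o\in X$ be nearest to $c$, and put $b=c-o$ and $\nu=\|b\|^p\in[Q^{-p},d\Delta^p]$. For $x\in X$, put $v=x-o$. Then $\nu\le\|x-c\|^p$ and $\|v\|\le2\|x-c\|$. For $t\ne0$, define
$$F(a,t)=\begin{cases}\big(|a-t|^p-|a|^p\big)/|t|^p&\text{if }|t|\ge\epsilon|a|,\\0&\text{otherwise.}\end{cases}$$
The inequality $\big||a-t|^p-|a|^p\big|\le p|t|(|a|+|t|)^{p-1}$ shows that $|F|\le M:=p(2/\epsilon)^{p-1}$. It also shows that the difference omitted in the second case is $O(\epsilon)|a|^p$. Hence, if $j$ is drawn with probability $|b_j|^p/\nu$,
$$\|x-c\|^p=\|v\|^p+\nu\,\mathbb E_jF(v_j,b_j)\pm O(\epsilon)\|v\|^p.$$

By Hoeffding's inequality and a union bound over $X$, there are indices $j_1,\dots,j_J$, with $J=O(\epsilon^{-2p}L)$, whose empirical average is within $\epsilon$ of this expectation for every $x\in X$. Round $\nu$ down to a power $\tilde\nu$ of $1+\epsilon/M$. Then for all $x\in X$,
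$$\|v\|^p+\frac{\tilde\nu}J\sum_{i=1}^JF(v_{j_i},b_{j_i})\in(1\pm O(\epsilon))\|x-c\|^p.$$
The left side depends on $c$ only through the description $(o,\tilde\nu,(j_i,c_{j_i})_{i\le J})$. Two centers with the same description therefore have the same distance to each $x\in X$, up to $1\pm O(\epsilon)$. There are $\exp(O(JL))$ descriptions. Add to $\mathcal N$ one center for each description that occurs. ∎

The set $\mathcal N$ is used only in the analysis. Call a nonempty $C\subseteq\mathcal N$ with $|C|\le k$ a *solution*. For every $w\ge0$ supported in $X$,
$$\mathrm{OPT}(w)\le\min_{\text{solutions }C}\mathrm{cost}(w,C)\le(1+O(\epsilon))\,\mathrm{OPT}(w).\tag{3}$$

We use a tail bound for limited independence.

**Fact 3.2 ([BR94]).** *Let $K\ge4$ be even, and let $Z$ be a sum of $K$-wise independent variables in $[0,1]$. Then $\Pr[|Z-\mathbb EZ|\ge t]\le8((K\,\mathbb EZ+K^2)/t^2)^{K/2}$.*

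By rescaling, if $\eta\le1$, $\mathbb EZ\le U$, and the summands lie in $[0,\eta^2U/(8K)]$, then
$$\Pr\big[|Z-\mathbb EZ|\ge\eta U\big]\le8\cdot2^{-K}.\tag{4}$$

**Definition 3.3.** Let $G>0$ and $\beta\ge1$. A *$(\beta,G)$-grouping* of a weight vector $f$ on $X$ is a partition of its support into groups $P$, each with an anchor $a_P\in X$ and a number $T_P>0$, such that
$$\sum_P\sum_{x\in P}f_x\|x-a_P\|^z\le\beta G,\tag{5}$$
$$\sum_PT_P\,\mathrm{dist}(a_P,C)^z\le\beta\,(\mathrm{cost}(f,C)+G)\quad\text{for every solution }C.\tag{6}$$

**Lemma 3.4 (Sampling).** *For $\beta\ge1$ and $\xi,\delta\in(0,1/2)$, there are $K=O(k\log|\mathcal N|+\log(n/\delta))$ and $\Lambda=\mathrm{poly}(\beta,1/\xi,\log|\mathcal N|,\log(n/\delta))$ with the following property. Given a $(\beta,G)$-grouping of $f$, keep each $x$ with probability $q_x$, $K$-wise independently. Set $w_x=f_x/q_x$ if $x$ is kept, and $w_x=0$ otherwise. Suppose that each $x\in P$ with $q_x<1$ satisfies*
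$$\frac{f_x}{q_x}\le\frac{T_P}\Lambda\qquad\text{and}\qquad\frac{f_x}{q_x}\,\|x-a_P\|^z\le\frac G{k\Lambda}.\tag{7}$$
*Then with probability $1-\delta$, every solution $C$ satisfies*
$$|\mathrm{cost}(w,C)-\mathrm{cost}(f,C)|\le\xi\,(\mathrm{cost}(f,C)+G).$$

**Proof.** Points with $q_x=1$ contribute no error, and we omit them when applying (4). Put $\eta=\xi/(8(2^z+1)\beta)$ and $U_P=f(P)+T_P$.

Apply (4) to each group with an independence parameter $K_0=O(\log(n/\delta))$. If $\Lambda\ge8K_0/\eta^2$, then with probability $1-\delta/2$,
$$|w(P)-f(P)|\le\eta U_P\quad\text{for every group }P.\tag{8}$$
This event involves no union bound over solutions.

For $s,t\ge0$, we have $|s^z-t^z|\le\eta t^z+M|s-t|^z$ with $M=\Theta(\eta^{-z})$. Indeed, if $|s-t|\le\eta t/(z2^{z-1})$, the mean value theorem gives the first term. Otherwise both $s$ and $t$ are $O(|s-t|/\eta)$.

Fix a solution $C$. Let $\alpha_P=\mathrm{dist}(a_P,C)^z$ and $\Psi=\mathrm{cost}(f,C)+G$. For $x\in P$, we can thus write
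$$\mathrm{dist}(x,C)^z=\alpha_P+e_x+e_x',\qquad|e_x|\le\eta\alpha_P,\quad|e'_x|\le M\|x-a_P\|^z.$$
The triangle inequality and (5) give $\sum_Pf(P)\alpha_P\le2^z\beta\Psi$. Together with (6), this gives $\sum_PU_P\alpha_P\le(2^z+1)\beta\Psi$. On the event (8), therefore,
$$\Big|\sum_P\sum_{x\in P}(w_x-f_x)(\alpha_P+e_x)\Big|\le\sum_P\eta\big(U_P+w(P)+f(P)\big)\alpha_P\le4\eta\sum_PU_P\alpha_P\le\frac{\xi\Psi}2.$$

It remains to bound $\sum_x(w_x-f_x)e_x'$. Treat the positive and negative $e'_x$ separately. In each case, the variables $w_x|e_x'|$ lie in $[0,MG/(k\Lambda)]$ by (7), and their sum has mean at most $M\beta G$ by (5). Apply (4) with $U=M\beta G$ and relative error $\eta'=\xi/(4M\beta)$, which is allowed if $\Lambda\ge8K/(k\eta'^2)$. The total error is at most $\xi G/2$, except with probability $16\cdot2^{-K}$.

Choose $K\ge K_0$ to permit a union bound over the at most $|\mathcal N|^k$ solutions. Since $K/k=O(\log|\mathcal N|+\log(n/\delta))$, the required $\Lambda$ is as claimed. ∎

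We also use a standard observation. Moving each center to its nearest data point at most doubles the distance from any data point to that center. Hence
$$\text{some }A\subseteq\operatorname{supp}f\text{ with }|A|\le k\text{ has }\mathrm{cost}(f,A)\le2^z\,\mathrm{OPT}(f).\tag{9}$$

### 3.2 Proof of Theorem 2

Draw $\Pi$ with $\delta=0.01$, and condition on Corollary 2.2 holding for the whole input $X$. Fix $\mathcal N$ for $X$. A *summary* is a nonnegative integer weight vector $f'$ on $X$, stored as the pairs $(\Pi x,f'_x)$ over its support. Summaries can be added, since $\Pi$ is injective on $X$.

*Reducing a summary.* If its support has at most $k$ points, leave it unchanged. Otherwise, find $A\subseteq\operatorname{supp}f'$ with $|A|\le k$ that minimizes
$$E=\sum_xf'_x\min_{a\in A}\hat d(x,a)^z.$$
By (9), the number $G=E/4^z$ satisfies $0<G\le\mathrm{OPT}(f')$. Group the points by their minimizing $a$, which serves as the anchor, and set $T_P=f'(P)$. The left side of (5) is at most $E$, and the left side of (6) is at most $2^z(\mathrm{cost}(f',C)+E)$. So this is an $(8^z,G)$-grouping.

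Sample with fresh independent coins, where $q_x$ is
$$\min\Big\{1,\ \Lambda f'_x\Big(\frac1{f'(P)}+\frac{k\,\hat d(x,a_P)^z}G\Big)\Big\}$$
rounded up to a power of two. Then (7) holds and $\sum_xq_x=O(k\Lambda)$. The new weights are integers, each at most the old total weight.

Apply Lemma 3.4 with $\xi=\epsilon/L$ and $\delta=1/(100n)$, together with a Chernoff bound. Except with probability $2\delta$, the new summary has $O(k\Lambda)$ points and preserves the cost of every solution up to $1\pm2\xi$.

*Streaming.* We use merge-and-reduce [BS80]. Each arriving point is a summary of rank $0$. Two summaries of equal rank are added and reduced to one of the next rank. There are fewer than $n$ reductions and at most $L$ ranks.

With probability $0.98$, all reductions succeed. The sum of the final summaries then preserves the cost of every solution up to $1\pm O(\epsilon)$. By (3) and Corollary 2.2, it yields the required estimate.

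The algorithm holds $O(Lk\Lambda)$ sketches, and aborts if a summary is too large. A reduction multiplies total weight by at most $n$, so weights have $O(L^2)$ bits. The space is $k\kappa\cdot\mathrm{poly}(L,1/\epsilon)$.

*Distributed memory.* The machines share $\Pi$. Each nonempty machine reduces its own points once and sends the result. There are at most $n$ reductions, and the coordinator adds the summaries and decodes as above. ∎

## 4 Dynamic Streams

In this section $p\in[1,2]$, and $f$ and $X$ refer to the end of the stream.

### 4.1 Preliminaries: Records and Cells

**Lemma 4.1.** *There is a random map $\psi:[\Delta]^d\to\mathbb Z^t$, with $t=O(L)$, coordinates of $O(L)$ bits, and a seed of $\mathrm{poly}(L)$ bits, such that with probability $0.99$, all $x,y\in X$ satisfy*
$$\|x-y\|^{p/2}\le\|\psi(x)-\psi(y)\|_\infty\le D\,\|x-y\|^{p/2},\qquad D=O(L^{3/2}).$$

**Proof.** Let $J=\lceil\log_2\Delta\rceil+1$. For $a\in[\Delta]$, let
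$$\varphi_0(a)=\Big(2^{\ell p/2}\cos(a/2^\ell),\ 2^{\ell p/2}\sin(a/2^\ell)\Big)_{0\le\ell<J}.$$
If $|a-a'|=g\ge1$, then scale $\ell$ contributes $4\cdot2^{\ell p}\sin^2(g/2^{\ell+1})$ to $\|\varphi_0(a)-\varphi_0(a')\|_2^2$. This is at most $4g^p$, since $\sin^2s\le|s|^p$. For $\ell=\lceil\log_2g\rceil$, it is at least $4\sin^2(1/4)g^p\ge g^p/9$.

Let $\varphi$ be the coordinatewise floor of $9\sqrt J\varphi_0$. Rounding changes Euclidean distances by at most $\sqrt{2J}$. So the map $\Phi(x)=(\varphi(x_1),\dots,\varphi(x_d))$ satisfies
$$\|x-y\|^{p/2}\le\|\Phi(x)-\Phi(y)\|_2\le20J\,\|x-y\|^{p/2}.$$

Set $\psi(x)_i=2\langle\sigma_i,\Phi(x)\rangle$, where $\sigma_1,\dots,\sigma_t$ are independent vectors of $2q$-wise independent signs and $q=\Theta(L)$. Fix a vector $v$. The Paley–Zygmund inequality gives $|\langle\sigma_i,v\rangle|\ge\|v\|_2/2$ with probability at least $3/16$. The moment bound $\mathbb E\langle\sigma_i,v\rangle^{2q}\le(2q)^q\|v\|_2^{2q}$ gives $|\langle\sigma_i,v\rangle|\le2\sqrt{2q}\,\|v\|_2$ except with probability $4^{-q}$. A union bound over pairs in $X$ finishes the proof. ∎

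The *record* of $x$ is $(\psi(x),\Pi x)$, written as a string of $b=\mathrm{poly}(L,1/\epsilon)$ bits. On the event of Lemma 4.1, distinct points of $X$ have distinct records. We identify points with their records and regard $f$ as a vector on $\mathcal R=\{0,1\}^b$.

Let $\ell_*=\lceil\log_2(d\Delta)\rceil+1$. For each level $\ell\in\{0,\dots,\ell_*\}$, partition $\mathcal R$ into *cells* as follows.

- At level $0$, the cells are singletons.
- For $0<\ell<\ell_*$, the cell of a record is determined by its $\psi$-part, using a grid of side $2^\ell$ in $\mathbb Z^t$ with a uniformly random shift.
- At level $\ell_*$, there is a single cell.

Put $\zeta=2z/p$ and $R_\ell=2^{\zeta\ell}$. Two points of $X$ in one level-$\ell$ cell satisfy $\|x-y\|^z\le R_\ell$. Any two points of $[1,\Delta]^d$ satisfy $\|x-y\|^z\le R_{\ell_*}$.

**Lemma 4.2.** *Let $\beta_0=\max\{300\ell_*,\,2^z(2tD)^\zeta\}$. With probability $0.99$ over the shifts, each level $\ell$ has at most $\beta_0k$ cells, called central, outside which the total mass is at most $\beta_0\mathrm{OPT}/R_\ell$.*

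**Proof.** Take $A$ from (9). At level $0$, the central cells are the points of $A$; all other points of $X$ are at distance at least $1$ from $A$. At level $\ell_*$, the only cell is central.

At any other level, call a cell central if it meets the $\ell_\infty$ ball of radius $\lfloor2^\ell/(2t)\rfloor$ around $\psi(a)$ for some $a\in A$. Each ball meets at most $(1+1/t)^t<3$ cells in expectation. By Markov's inequality, with probability $0.99$ these levels have at most $300k\ell_*$ central cells in total.

By Lemma 4.1, a point $x\in X$ outside the central cells has $\mathrm{dist}(x,A)^z\ge R_\ell/(2tD)^\zeta$. The mass bound now follows from (9). ∎

### 4.2 The Sketch and Proof of Theorem 1

Let $G_0$ be the least power of two with $G_0\ge n(d\Delta)^z$, so that $G_0\ge\mathrm{OPT}$. Let $N$ be the least power of two with $N\ge G_0/\epsilon$.

Take $K$ and $\Lambda$ from Lemma 3.4 with $\xi=\epsilon$, with $\beta$ a large constant times $\ell_*\beta_0$, and with $\delta$ a small constant times $1/L$. We may assume that $K$ is at least a large constant times $L$. Let $B=\Theta(\beta_0k)$ and $B'=\Theta(L\Lambda/\epsilon)$ be powers of two, and let $I=\Theta(b+L)$, all with large enough constants.

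Draw $K$-wise independent values $(u_\rho)_{\rho\in\mathcal R}$, uniform on $\{1/N,\dots,1\}$, and put $a_\rho=\lceil1/u_\rho\rceil$. Each level has $I$ independent *rows*. A row has a pairwise independent hash $g$ from the cells of that level to $[B]$, and a separate pairwise independent hash $g':\mathcal R\to[B']$. It stores two Count-Min tables [CM05]:
$$\mathsf A[i]=\sum_{\rho:\ g(\mathrm{cell}(\rho))=i}f_\rho,\qquad\mathsf B[i,i']=\sum_{\rho:\ g(\mathrm{cell}(\rho))=i,\ g'(\rho)=i'}a_\rho f_\rho.$$

Both tables are linear in $f$. The final counters are at most $nN$, so they may be kept modulo $nN+1$. The tables take $O(\ell_*IBB'L)$ bits, and the seed for $u$ takes $O(K(b+L))$ bits. The other seeds take $\mathrm{poly}(L,1/\epsilon)$ bits. The total is $k\cdot\mathrm{poly}(L,1/\epsilon)$.

Condition on the events of Corollary 2.2 (with failure probability $0.01$), Lemma 4.1 and Lemma 4.2. Together they have probability at least $0.97$.

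**Lemma 4.3.** *Fix $G>0$ with $\mathrm{OPT}\le G\le G_0$. With probability $1-O(\delta)$, a decoder given the sketch and $G$ returns a number $E_G$ with $|E_G-\mathrm{OPT}|\le O(\epsilon)G$.*

**Proof of Theorem 1 assuming Lemma 4.3.** With probability $0.99$, the lemma holds for all $O(L)$ powers of two $G$ between $\max\{\mathrm{OPT},2^{-z}\}$ and $G_0$. For small $\epsilon$, its error is at most $G/20$. Start at $G=G_0$ and repeat the following.

- If $G<2^{-z}$, return $0$.
- If $E_G\ge G/4$, return $E_G$.
- Otherwise, halve $G$.

We halve only when $\mathrm{OPT}<G/4+G/20<G/2$, so $G\ge\mathrm{OPT}$ throughout. A nonzero optimum is at least $2^{1-z}$, because two distinct integer points then share a center. So an output of $0$ is correct. If we return $E_G$, then $\mathrm{OPT}\ge G/5$, and the error is $O(\epsilon)\mathrm{OPT}$. ∎

### 4.3 Proof of Lemma 4.3

Let $T_\ell=G/(kR_\ell)$. By Lemma 4.2,
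$$\text{the noncentral cells of level }\ell\text{ have total mass at most }\beta_0kT_\ell.\tag{10}$$
The decoder calls a level-$\ell$ cell $\sigma$ *heavy* if $\ell=\ell_*$, or if $\mathsf A[g(\sigma)]\ge T_\ell$ in every row of that level. Other cells are *light*. This classification does not depend on $u$.

**Claim 4.4.** *Every light cell of level $\ell$ has mass less than $T_\ell$. With probability $1-\delta$, every heavy cell of level $\ell<\ell_*$ has mass at least $T_\ell/2$.*

**Proof.** The first statement holds because counters only overestimate. For the second, fix a cell and a row, and take $B\ge100\beta_0k$. The cell collides with another central cell with probability at most $0.01$. By (10) and Markov's inequality, other noncentral cells add more than $T_\ell/2$ to its counter with probability at most $0.02$. So, except with probability $2^{-I}$, some row overestimates by at most $T_\ell/2$. Take a union bound over the at most $(\ell_*+1)2^b$ cells. ∎

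For $\rho\in\mathcal R$, let $\ell(\rho)$ be the lowest level at which its cell is heavy. Group the points of $X$ by this level and their cell at this level. For a group $P$ of level $\ell$, choose any anchor $a_P\in P$ and set $T_P=T_\ell$.

**Claim 4.5.** *On the event of Claim 4.4, this is a $(\beta,G)$-grouping.*

**Proof.** Groups of level $0$ contribute nothing to (5). Points in groups of level $\ell\ge1$ lie in light cells of level $\ell-1$. Counting central and noncentral cells separately, their total mass is at most $2\beta_0kT_{\ell-1}$. They contribute at most $2\beta_0kT_{\ell-1}R_\ell=2^{\zeta+1}\beta_0G$. Summing over levels proves (5).

For (6), fix a solution $C$ and a level $\ell<\ell_*$. By (10) and Claim 4.4, this level has at most $3\beta_0k$ heavy cells. Let $P$ be a group with cell $\sigma$. Every $x\in\sigma\cap X$ satisfies $\mathrm{dist}(a_P,C)^z\le2^z(\mathrm{dist}(x,C)^z+R_\ell)$. Averaging over $\sigma$ and using $T_\ell\le2f(\sigma)$ gives
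$$T_\ell\,\mathrm{dist}(a_P,C)^z\le2^{z+1}\sum_{x\in\sigma}f_x\,\mathrm{dist}(x,C)^z+2^zG/k.$$
The cells of one level are disjoint, so the level contributes at most $2^{z+1}\mathrm{cost}(f,C)+3\cdot2^z\beta_0G$. The top level contributes at most $T_{\ell_*}R_{\ell_*}=G/k$, since $C\subset[1,\Delta]^d$. Summing over levels proves (6). ∎

We next recover a sample. For each $\rho\in\mathcal R$, let $\tau_\rho=T_{\ell(\rho)}/(2\Lambda)$. The decoder finds the smallest $\mathsf B$-counter of $\rho$ among the rows of level $\max\{\ell(\rho)-1,0\}$. It divides this counter by $a_\rho$ and calls the result $\hat f_\rho$.

**Claim 4.6.** *With probability $1-2\delta$, every $\rho\in\mathcal R$ satisfies $f_\rho\le\hat f_\rho\le f_\rho+\epsilon u_\rho\tau_\rho$.*

**Proof.** The lower bound is immediate. At level $\ell$, define truncated masses $y_\rho=\min\{a_\rho f_\rho,T_\ell\}$. They are $K$-wise independent, lie in $[0,T_\ell]$, and satisfy $\mathbb E\,y_\rho\le(2+\ln N)f_\rho$.

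Apply (4) with $\eta=1$ and independence parameter $\Theta(L)$. There are at most $n$ cells of nonzero mass per level. So with probability $1-\delta$ over $u$, at every level:

- each cell of mass less than $T_\ell$ has truncated mass $O(LT_\ell)$;
- the noncentral cells have total truncated mass $O(L\beta_0kT_\ell)$.

Fix such a $u$, and put $\gamma=\epsilon/(2^{\zeta+1}\Lambda)$. Consider a pair $(\ell,\rho)$ such that either $\ell=0$ or the level-$\ell$ cell of $\rho$ has mass less than $T_\ell$.

In a given row, no other central cell collides with the cell of $\rho$, with probability $0.99$. The other records in its own cell, together with those in other noncentral cells, add expected truncated mass
$$\frac{O(LT_\ell)}{B'}+\frac{O(L\beta_0kT_\ell)}{BB'}\le\frac{\gamma T_\ell}{10}$$
to its counter. So with probability at least $1/2$, all other records in the counter have total truncated mass at most $\gamma T_\ell$. Since $\gamma<1$, none of them was truncated, and the counter is at most $a_\rho f_\rho+\gamma T_\ell$.

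By a union bound, with probability $1-\delta$ every such pair has a row of this kind. By the first statement of Claim 4.4, this covers $\ell=\max\{\ell(\rho)-1,0\}$ for every $\rho$. At that level $\gamma T_\ell\le\epsilon\tau_\rho$. Dividing by $a_\rho\ge1/u_\rho$ proves the claim. ∎

The decoder now forms the weights
$$\hat w_\rho=\begin{cases}\max\{\hat f_\rho,\tau_\rho\}&\text{if }\hat f_\rho\ge u_\rho\tau_\rho,\\0&\text{otherwise.}\end{cases}$$
This is threshold sampling [DLT05] with noisy counts. By Claim 4.6, records with $f_\rho=0$ receive weight zero, so $\hat w$ is supported in $X$.

We compare $\hat w$ with two noiseless samples. For $\theta\in\{1,1-\epsilon\}$, keep $x\in X$ when $f_x\ge\theta u_x\tau_x$. Let $q_x^\theta$ be the probability of this event over $u$, and let $w^\theta$ give weight $f_x/q_x^\theta$ to each kept point.

If $f_x\ge\theta\tau_x$, then $q^\theta_x=1$. Otherwise, $q_x^\theta$ is $f_x/(\theta\tau_x)$ rounded down to a multiple of $1/N$. Since $f_x\ge1$ and $N\ge\tau_x/\epsilon$, in both cases
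$$\max\{f_x,\theta\tau_x\}\le\frac{f_x}{q_x^\theta}\le\frac{\max\{f_x,\theta\tau_x\}}{1-\epsilon}.\tag{11}$$
In particular, $q^\theta_x<1$ implies $f_x/q_x^\theta\le T_{\ell(x)}/\Lambda$. As $\|x-a_P\|^z\le R_{\ell(x)}$, both conditions in (7) hold.

The grouping and the thresholds do not depend on $u$, so Lemma 3.4 applies to both samples. With probability $1-2\delta$, for both values of $\theta$ and every solution $C$,
$$\mathrm{cost}(w^\theta,C)=\mathrm{cost}(f,C)\pm\epsilon\,(\mathrm{cost}(f,C)+G).$$

By Claim 4.6, a point kept by $w^1$ is kept by $\hat w$, and a point kept by $\hat w$ is kept by $w^{1-\epsilon}$. Moreover, a nonzero $\hat w_x$ lies between $\max\{f_x,\tau_x\}$ and $(1+\epsilon)\max\{f_x,\tau_x\}$. Together with (11), this gives, coordinatewise,
$$(1-\epsilon)\,w^1\le\hat w\le\frac{1+\epsilon}{1-\epsilon}\,w^{1-\epsilon}.$$

Cost is monotone in the weights, so $\mathrm{cost}(\hat w,C)=\mathrm{cost}(f,C)\pm O(\epsilon)(\mathrm{cost}(f,C)+G)$ for every solution $C$. By (3) and $\mathrm{OPT}\le G$, it follows that $\mathrm{OPT}(\hat w)=\mathrm{OPT}\pm O(\epsilon)G$.

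Finally, each record in the support of $\hat w$ contains the sketch $\Pi x$ of its point. Corollary 2.2 holds for all weight vectors simultaneously, so it applies to $\hat w$ even though $\hat w$ depends on $\Pi$. Its estimate of $\mathrm{OPT}(\hat w)$ is the required $E_G$. ∎

## Appendix A: Proof of Theorem 3

We prove the bound $\Omega(kd^{1-2/p})$ for every $d$. For $p\le2$, the bound $\Omega(k)$ then follows from the case $d=1$ by padding with constant coordinates.

Let $t=\lceil2d^{1/p}\rceil$. Independently for each $e\in[k]\times[d]$, draw $D_e$ uniformly from $\{0,\dots,t-1\}$, and then draw $Y_e$ uniformly from $\{D_e,D_e+1\}$. Insert the $k$ points $x_i=(Y_{ij}+2ti)_{j\in[d]}$, and let $M$ be the resulting memory state, of $s$ bits.

The $Y_e$ are independent given $D$, so
$$s\ge I(M;Y\mid D)\ge\sum_eI(M;Y_e\mid D).$$
Fix $e=(i,j)$ whose term is at most $s/(kd)$. Let $P_a$ be the law of $(M,D_{-e})$ given $Y_e=a$. Conditioning further on $D_e$ does not change this law.

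We use two standard facts about the Hellinger metric $\mathrm{hel}$ [BJKS04]. First, if a uniform bit selects between $P$ and $Q$, its mutual information with the sample is at least $\mathrm{hel}^2(P,Q)$. Second, total variation distance is at most $\sqrt2\,\mathrm{hel}$. The first fact, the Cauchy–Schwarz inequality and the triangle inequality give
$$\frac s{kd}\ge I(M,D_{-e};Y_e\mid D_e)\ge\frac1t\sum_{a=0}^{t-1}\mathrm{hel}^2(P_a,P_{a+1})\ge\frac{\mathrm{hel}^2(P_0,P_t)}{t^2}.$$

Given $(M,D_{-e})$, continue the stream with one point $y$, where $y_j=2ti$ and $y_{j'}=D_{ij'}+2ti$ for $j'\ne j$. For $k+1$ points, $\mathrm{OPT}$ is $2^{1-z}$ times the $z$-th power of the smallest pairwise distance.

If $Y_e=0$, then $\|y-x_i\|\le d^{1/p}\le t/2$. If $Y_e=t$, all pairwise distances are at least $t$. The two cases are separated by a factor $2^z\ge2$ in cost, so a $(1\pm1/4)$-estimate distinguishes them with probability $0.9$. Thus $P_0$ and $P_t$ have total variation distance at least $0.8$, and
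$$s=\Omega(kd/t^2)=\Omega(kd^{1-2/p}).\qquad∎$$

## References

- [A83] P. Assouad. Plongements lipschitziens dans $\mathbb R^n$. *Bull. Soc. Math. France*, 1983.
- [AKO11] A. Andoni, R. Krauthgamer, K. Onak. Streaming algorithms via precision sampling. FOCS 2011.
- [BC05] B. Brinkman, M. Charikar. On the impossibility of dimension reduction in $\ell_1$. *JACM*, 2005.
- [BFLSY17] V. Braverman, G. Frahling, H. Lang, C. Sohler, L. Yang. Clustering high dimensional dynamic data streams. ICML 2017.
- [BJKS04] Z. Bar-Yossef, T. S. Jayram, R. Kumar, D. Sivakumar. An information statistics approach to data stream and communication complexity. *JCSS*, 2004.
- [BR94] M. Bellare, J. Rompel. Randomness-efficient oblivious sampling. FOCS 1994.
- [BS80] J. Bentley, J. Saxe. Decomposable searching problems I. *J. Algorithms*, 1980.
- [CCF04] M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. *TCS*, 2004.
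- [CM05] G. Cormode, S. Muthukrishnan. An improved data stream summary: the count-min sketch and its applications. *J. Algorithms*, 2005.
- [CW22a] M. Charikar, E. Waingarten. Polylogarithmic sketches for clustering. ICALP 2022; arXiv:2204.12358.
- [CW22b] M. Charikar, E. Waingarten. The Johnson–Lindenstrauss lemma for clustering and subspace approximation: from coresets to dimension reduction. arXiv preprint, 2022.
- [CWZ23] V. Cohen-Addad, D. Woodruff, S. Zhou. Streaming Euclidean $k$-median and $k$-means with $o(\log n)$ space. FOCS 2023.
- [DLT05] N. Duffield, C. Lund, M. Thorup. Learn more, sample less: control of volume and variance in network measurement. *IEEE Trans. Inf. Theory*, 2005.
- [EEHS26] T. El Ghazi, J. Ellert, C.-C. Huang, T. Starikovskaya. Streaming algorithms for computing coresets and $k$-median clustering in the Hamming space. arXiv:2608.24347.
- [FL11] D. Feldman, M. Langberg. A unified framework for approximating and clustering data. STOC 2011.
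- [FS05] G. Frahling, C. Sohler. Coresets in dynamic geometric data streams. STOC 2005.
- [GJKWXZ26] C. Guo, S. Jiang, R. Krauthgamer, D. Woodruff, S. Xie, S. Zhou. Adversarially robust streaming algorithms for $(k,z)$-clustering. arXiv:2611.07678.
- [HSYZ18] W. Hu, Z. Song, L. Yang, P. Zhong. Nearly optimal dynamic $k$-means clustering for high-dimensional data. arXiv:1802.00459.
- [HV20] L. Huang, N. Vishnoi. Coresets for clustering in Euclidean spaces: importance sampling is nearly optimal. STOC 2020.
- [I06] P. Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. *JACM*, 2006.
- [IW05] P. Indyk, D. Woodruff. Optimal approximations of the frequency moments of data streams. STOC 2005.
- [JST11] H. Jowhari, M. Sağlam, G. Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. PODS 2011.
- [MMR19] K. Makarychev, Y. Makarychev, I. Razenshteyn. Performance of Johnson–Lindenstrauss transform for $k$-means and $k$-medians clustering. STOC 2019.
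- [S19] V. Shenmaier. A structural theorem for center-based clustering in high-dimensional Euclidean space. LOD 2019.
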